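# Quasi-embeddings of 2-polyhedra into 3-space and into 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1967 Mardešić and Segal asked whether a polyhedron embeds into $\mathbb R^m$ if it has maps to $\mathbb R^m$ with arbitrarily small point preimages. The answer is positive for $m\le2$ and negative for $m\ge4$. We prove that for $m=3$ it is positive for all simply connected 2-polyhedra. More generally, an arbitrary 2-polyhedron having such maps to orientable 3-manifolds embeds into an orientable 3-manifold. The proof passes to the links of vertices. A map with small preimages gives a formal analogue of compatible planar embeddings of the links, and we convert it into genuine embeddings.

**Introduction.** This paper solves the three-dimensional Mardešić–Segal problem [MS67] for simply connected 2-polyhedra $K$:
$$K\text{ quasi-embeds into }\mathbb R^3\quad\Longrightarrow\quad K\hookrightarrow\mathbb R^3 .$$
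A *2-polyhedron* is a compact polyhedron of dimension at most 2. A continuous map is an *$\varepsilon$-map* if the preimage of each point has diameter less than $\varepsilon$. A polyhedron *quasi-embeds* into $\mathbb R^m$ if it has an $\varepsilon$-map to $\mathbb R^m$ for every $\varepsilon>0$. The symbol $\hookrightarrow$ stands for piecewise linear embeddability.

**Theorem 1.** *Let $K$ be a 2-polyhedron.*

(1) *If for each $\varepsilon>0$ there is an $\varepsilon$-map of $K$ to an orientable 3-manifold, possibly depending on $\varepsilon$, then $K\hookrightarrow M$ for some orientable 3-manifold $M$.*

(2) *If $K$ quasi-embeds into $\mathbb R^3$, and either $H_1(K;\mathbb Q)=0$ or $K$ is homotopy equivalent to a graph, then $K\hookrightarrow\mathbb R^3$.*

Neither part restricts the local structure of $K$. The theorem does not settle the problem for all polyhedra in $\mathbb R^3$. For 2-polyhedra not covered by (2) we get only the conclusion of (1), and 3-dimensional polyhedra are not treated.

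Quasi-embeddability of an $n$-polyhedron into $\mathbb R^m$ was known to imply embeddability for $m\le2$ [MS66] and for $2m\ge3n+3$ [We67]. Counterexamples exist whenever $\max\{4,n\}\le m<3(n+1)/2$ [SS92, SSS98]. This leaves $m=3$. Weber's proof uses the deleted product criterion, which fails for 2-polyhedra in $\mathbb R^3$ [GS06]. Embeddability of 2-polyhedra into 3-manifolds has a combinatorial description [Ne68, Ca23] and can be recognized in polynomial time [FT22, BFR23]. But parity obstructions of van Kampen type do not detect it. They miss windings of odd degree, as in the related problem of approximating maps of graphs by embeddings [Sk03, FK18].

Our method is to replace the cyclic order of triangles around an edge by an algebraic structure that an $\varepsilon$-map still determines. We call it a *formal order*. Its defining identity is modelled on the fundamental formula of Fox calculus. Its first-order part is a van Kampen parity, and its higher terms detect all windings. To pass from formal orders to cyclic ones, we adapt the graph reductions of [Ca23, FT22] and especially [BFR23].

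Equip a simplicial complex with the maximum metric in barycentric coordinates. The *link* $\operatorname{Lk}u$ of a vertex of a 2-complex is the graph whose vertices and edges are the edges and triangles containing $u$. An embedding of $\operatorname{Lk}u$ into the oriented 2-sphere orders cyclically the triangles at each edge $uv$. Theorem 1 is deduced from the following quantitative statement.

**Lemma 1.** *Let each edge of a finite 2-complex $K$ lie in at most $c$ triangles, where $c\ge2$. Suppose that $K$ has a $\frac1{32c}$-map to an orientable 3-manifold. Then the links embed into the oriented 2-sphere so that, for each edge $uv$, the cyclic orders coming from $\operatorname{Lk}u$ and $\operatorname{Lk}v$ are opposite.*

Lemma 1 is the combination of Lemmas 2 and 3 below. We leave open whether, for a quasi-embeddable $K$ in $\mathbb R^3$, the manifold $M$ in (1) can always be chosen inside $\mathbb R^3$.

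**The easy implications and three motivating examples.** We begin by deriving Theorem 1 from Lemma 1.

*Proof of part (1).* This is the standard thickening construction [Ne68, Ca23]. Place the cone over each link in an oriented 3-ball, using the embedding from Lemma 1. For each edge of $K$ join the two balls by a 1-handle containing the middle part of the edge and the adjacent strips of triangles. The two cyclic orders are opposite, so the handles respect the orientations. The rest of $K$ consists of discs attached along disjoint simple closed curves in the boundary of the resulting manifold. Attach 2-handles along these curves. ∎

*Proof of part (2).* We may assume that $K$ is connected. By (1), it has a regular neighborhood $M$ in an orientable 3-manifold. If $K$ is homotopy equivalent to a graph, then $M$ is a handlebody by the Poincaré conjecture [MT07] and [He76, Theorem 5.2]. So $M\hookrightarrow\mathbb R^3$.

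Let $H_1(K;\mathbb Q)=0$. Take a piecewise linear $\varepsilon$-map $f:K\to\mathbb R^3$ and a regular neighborhood $N$ of $f(K)$. For small $\varepsilon$ the map $K\to f(K)$ has a left homotopy inverse (see Step 1 in the proof of Lemma 3). Hence $\pi_1K$ embeds into $\pi_1N$.

The manifold $N\subset\mathbb R^3$ is a connected sum of irreducible manifolds with nonempty boundary. In the fundamental group of such a manifold, every nontrivial finitely generated subgroup maps onto $\mathbb Z$ [Ho82]. This property passes to free products, so $\pi_1K=1$. By the Poincaré conjecture, $M$ is a 3-sphere with holes. Thus $M\hookrightarrow\mathbb R^3$. ∎

The next three examples only motivate the definitions. Put $q=1+t$ and $[n]=(q^n-1)/t\in\mathbb Z[[t]]$ for $n\in\mathbb Z$.

**Example 1.** Take a book embedded into $\mathbb R^3$ and give its pages integer weights $z_d$ with zero sum. The sectors between the pages get winding numbers, which jump by $z_d$ across the page $d$. Let $H_d$ be $q$ raised to the winding number of the sector preceding $d$. Then $\sum(q^{z_d}-1)H_d$ telescopes, so $\sum[z_d]H_d=0$.

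**Example 2.** Attach two annuli to a circle, with degrees 1 and $p$, where $p$ is prime. Suppose that the result lies in $\mathbb R^3$. Near a point of the circle, give weight $-p$ to the page $a$ of the first annulus and weight 1 to the other $p$ pages. A trip around the circle fixes $a$ and permutes the others cyclically. So these $p$ pages have the same value $H$, and $pH+[-p]H_a=0$. This is impossible because $[p]\equiv t^{p-1}\pmod p$. The contradiction appears only in degree $p-1$.

**Example 3.** In an $\varepsilon$-map of a triod to the plane, a short initial part of one leg may run several times around another leg. Multiplying by an interval, we get an $\varepsilon$-map of a book whose winding numbers come from no cyclic order. We will show that the identity of Example 1 survives once $H_d$ is corrected by terms of higher degree in $t$.

**Proof of Lemma 1 modulo two lemmas.** Fix $c\ge2$. Put $R=\mathbb Z[t]/(t^c)$ and $U=1+tR$. We have $[-n]q^n=-[n]$. For $n\ne0$ the element $[n]$ is not a zero divisor in $R$, since its constant term is $n$.

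A *flow* on a finite set $D$ is a vector $z\in\mathbb Z^D$ with zero sum. A *formal order* on $D$ assigns to each flow $z$ a *potential* $H=H(z)\in U^D$, defined up to a common factor from $U$, so that:

(a) $\sum_{d\in D}[z_d]H_d=0$;

(b) all coordinates of $H(0)$ are equal;

(c) for all $a,b\in D$ the coefficient of $t$ in $H_a/H_b$ is an additive function of $z$.

By Example 1, a cyclic order gives a formal order. The *opposite* formal order assigns the potential $(q^{z_d}H_d(z))_{d\in D}$ to the flow $-z$. Passing to the opposite is an involution. The *restriction* to $A\subset D$ is obtained by extending flows on $A$ by zero and keeping the coordinates of the potential that lie in $A$.

Graphs are finite and may have multiple edges, but no loops. A *dart* $d$ is an oriented edge, and $\bar d$ is its reverse. Let $D(v)$ be the set of darts starting at $v$. A *flow* on a graph is an integer function on darts with $z_{\bar d}=-z_d$ that restricts to a flow on each $D(v)$.

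Cyclic orders on the sets $D(v)$ are *planar* if they come from an embedding of the graph into the oriented sphere. Formal orders on the sets $D(v)$ are *planar* if every flow $z$ on the graph has a *global potential*. This is a function $H$ from darts to $U$ that restricts to a potential of $z$ on each $D(v)$ and satisfies
$$H_{\bar d}=q^{z_d}H_d .$$

A *matched graph* is a graph with a collection of disjoint pairs $\{v,v'\}$ of distinct vertices and a bijection $D(v)\to D(v')$ for each pair. We require every vertex of degree at least 4 to be in a pair. A *solution* is a planar family of cyclic orders that are opposite at the two vertices of each pair. A *formal solution* is defined in the same way with formal orders.

For a 2-complex $K$, let $L(K)$ be the disjoint union of the links. Each edge $uv$ of $K$ gives a vertex of $\operatorname{Lk}u$ and a vertex of $\operatorname{Lk}v$. Pair these vertices and identify their darts by means of the triangles containing $uv$.

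**Lemma 2.** *If a matched graph with all degrees at most $c$ has a formal solution, then it has a solution.*

**Lemma 3.** *If a finite 2-complex $K$ has a $\frac1{32c}$-map to an orientable 3-manifold, then $L(K)$ has a formal solution.*

*Proof of Lemma 1 modulo Lemmas 2 and 3.* All degrees in $L(K)$ are at most $c$. So $L(K)$ has a solution, which is the required family of embeddings. ∎

**Auxiliary facts and the proof of Lemma 2.** The following properties of formal orders will be used.

**Lemma 4.** (i) *If a flow on $D$ vanishes outside a two-element set $\{a,b\}$, then $H_b=q^{z_a}H_a$. Hence a global potential is constant on the forward darts of a path, provided that the flow vanishes on all other edges at its inner vertices.*

(ii) *Let two flows on a graph agree on all darts starting in a connected subgraph. Then their global potentials are proportional on the set of these darts and their reverses.*

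(iii) *If $|D|\le c$, then a permutation of $D$ preserving a formal order also preserves some cyclic order.*

(iv) *Let $D=\{a,b,d\}$. Denote by $m(a,b,d)$ the coefficient of $t$ in $H_d/H_a$ for the flow $z_a=1$, $z_b=-1$, $z_d=0$. The triples with even $m$ form a cyclic order on $D$. Opposite formal orders give opposite cyclic orders.*

*Proof.* (i) If $z_a=0$, use (b). Otherwise (a) reads $[z_a](H_a-q^{-z_a}H_b)=0$, and $[z_a]$ can be cancelled.

(ii) The potentials are proportional at each vertex of the subgraph. By the rule $H_{\bar d}=q^{z_d}H_d$, the factors at adjacent vertices coincide.

(iii) If all cycles of the permutation have the same length, interleave them to get an invariant cyclic order. Otherwise some power $\psi$ of the permutation has prime order $p\le c$ and fixes an element $a$. Let $z$ equal 1 on one $p$-cycle of $\psi$, equal $-p$ at $a$, and vanish elsewhere.

Since $\psi$ preserves $z$, it multiplies $H(z)$ by a common factor. The coordinate $a$ shows that this factor is 1. So (a) gives $pH_d+[-p]H_a=0$, where $d$ is in the chosen cycle. Hence $[p]\in pR$. But $[p]\equiv t^{p-1}\pmod p$ and $p-1<c$, a contradiction.

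(iv) Denote the flow from the statement by $a-b$. By (c) and (i) we have $m(b,a,d)=1-m(a,b,d)$. For the flows $a-b$, $b-d$, $d-a$, the coefficients of $t$ in $H_b/H_a$ are
$$1,\qquad -m(b,d,a),\qquad m(d,a,b)-1 .$$
Their sum is zero by (c). So $m$ is invariant under cyclic permutations. Finally, passing to the opposite formal order replaces $m$ by $1-m$. ∎

*Proof of Lemma 2.* Let $L$ be the graph. We use induction on the maximal degree $k$ and, for fixed $k$, on the number of vertices of degree $k$.

*Base: $k\le3$.* Choose cyclic orders at the vertices of degree 3 by Lemma 4(iv). They are opposite at paired vertices. They define a cellular embedding of each component of $L$ into a closed oriented surface $S$. We show that $S$ is a sphere by the usual parity argument.

Let $C$ be a directed cycle in this component, carrying the unit flow. By Lemma 4(i), its global potential can be normalized to be 1 on the forward darts of $C$. If a dart $d$ starts on $C$ but is not in $C$, then the parity of the coefficient of $t$ in $H_d$ determines the side of $C$ on which $d$ lies.

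The potential is constant on all darts of a path that meets $C$ only at its ends. So such a path leaves $C$ and returns to it on the same side. Thus $C$ has even intersection number with every cycle of the component. These cycles generate $H_1(S;\mathbb Z/2)$, so the intersection form of $S$ vanishes, and $S$ is a sphere.

Now let $k\ge4$. Call a vertex $v$ *splittable* if $L-v$ contains disjoint trees $T_A,T_B$ joined by an edge, and $D(v)=A\sqcup B$, where $|A|,|B|\ge2$, the darts of $A$ end in $T_A$, and those of $B$ end in $T_B$. A *bunch* at $v$ is a nonempty set consisting of all darts of $D(v)$ that end in one component of $L-v$.

*Case 1: some vertex $v$ of degree $k$ is splittable.* Replace $v$ by two vertices $v_A,v_B$ that inherit the darts of $A$ and $B$ and are joined by a new edge. Split the partner $v'$ correspondingly, and pair $v_A$ with $v'_A$ and $v_B$ with $v'_B$. The new vertices have degree less than $k$. Contracting the two new edges turns a solution of the new matched graph into a solution of $L$. So it suffices to give a formal solution of the new one.

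Let $s$ be the dart from $T_A$ to $T_B$, and let $n$ be the new dart from $v_A$ to $v_B$. A flow $z$ on $D(v)$ extends uniquely to a flow on $L$ supported on the edges at $v$, the two trees, and the edge of $s$. Let $H$ be its global potential. Put
$$H_n=H_{\bar s},\qquad H_{\bar n}=H_s .$$

By Lemma 4(ii) applied to $T_A$, the values of $H$ on $A\cup\{n\}$ depend, up to a common factor, only on $z|_A$. They define a formal order at $v_A$. Indeed, to get (a), add the identities (a) over the vertices of $T_A$ and use $[z_{\bar d}]H_{\bar d}=-[z_d]H_d$. Properties (b) and (c) hold because each ratio of the new coordinates is a product of ratios at vertices of $T_A$ and of powers $q^{z_d}$. The same applies to $v_B$.

Give $v'_A,v'_B$ the opposite formal orders. By construction, every potential at $v$ extends over the new edge, and hence so does every potential at $v'$. So the new family is planar.

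*Case 2: in some pair $\{v,v'\}$ of degree $k$, both vertices have at least two bunches.* Replace $v$ by one vertex $v_B$ for each bunch $B$, and $v'$ by one vertex $v'_C$ for each bunch $C$. Add a disjoint bipartite graph $J$. Its vertices are the bunches at $v$ and at $v'$. For each pair of corresponding darts $d\in D(v)$, $d'\in D(v')$ it has an edge joining their bunches. Pair $v_B$ with the vertex $B$ of $J$, and $v'_C$ with $C$. All new vertices have degree less than $k$.

Give $v_B$ and $v'_C$ the restricted formal orders, and give their partners the opposite ones. Let $z$ be a flow on $D(v)$ with zero sum on each bunch. It extends to a flow on $L$. The part of this flow on a bunch $B$ and on the corresponding component of $L-v$ is again a flow. By Lemma 4(ii), the restriction of $H(z)$ to $B$ is a potential of $z|_B$ at $v_B$. The same holds for $v'$. Hence global potentials on $L$ remain global potentials after the splitting.

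A flow on $J$ gives a flow $z$ on $D(v)$ and the flow $-z$ on $D(v')$, both with zero sums on all bunches. Here the dart of $J$ corresponding to $d$ and starting at $B$ carries the flow $-z_d$. Assign $q^{z_d}H_d(z)$ to this dart and $H_d(z)$ to its reverse. By the previous paragraph, this is a global potential on $J$. So the new matched graph has a formal solution, and by induction it has a solution.

For each component of the plane graph $J$, there is a simple closed curve that separates its two parts and crosses each of its edges once. To get it, join the vertices of the first part by a tree drawn in the faces, and take the boundary of a thin neighborhood of this tree. Order the edges of each component along its curve and concatenate these orders.

We obtain opposite cyclic orders on $D(v)$ and $D(v')$ that restrict to the chosen orders at all $v_B$ and $v'_C$, and in which different bunches do not interlace. Merging vertices from different components according to such an order preserves planarity. Merge first the vertices $v'_C$ and then the vertices $v_B$. This gives a solution of $L$.

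*Case 3: neither of the previous cases holds.* Then some vertex $v$ of degree $k$ has a single bunch and is not splittable. Detach its darts to form $k$ leaves. The component of $v$ remains connected. Take a minimal tree in it containing these leaves.

If the tree had two vertices of degree at least 3, an edge between them would make $v$ splittable. So the tree consists of $k$ legs issuing from a vertex $u$. Since $k$ is the maximal degree, all edges at $u$ belong to the legs. No path avoiding $u$ joins two legs. Otherwise a shortest such path and the two legs it joins would give $T_A$, while $u$ and the other $k-2\ge2$ legs would give $T_B$.

Thus the component of $v$ in $L$ consists of $k$ *strands* that meet only at $v$ and $u$. Each strand has exactly one edge at $v$ and one at $u$. Applying Lemma 4(i) to flows along the legs, we see that the formal orders at $v$ and $u$ are opposite under the bijection given by the strands.

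Replace this component by $k$ disjoint graphs. Each consists of a strand, with its own copies of $v$ and $u$, and a new edge joining these copies. The copies have degree 2 and are left unpaired. The formal orders remain planar, because by Lemma 4(i) the new edge behaves like the leg in another strand. Conversely, planar cyclic orders on these $k$ graphs can be assembled into planar cyclic orders on the component, with any prescribed order at $v$ and the opposite one at $u$.

Suppose that $v$ and $u$ are not paired with each other. Pair their partners $v'$ and $u'$ by the composition
$$D(v')\to D(v)\to D(u)\to D(u').$$
The formal orders at $v'$ and $u'$ are then opposite. By induction the new matched graph has a solution. Assemble the strands in the order opposite to that at $v'$.

Suppose that $v$ and $u$ are paired with each other. Discard this pair and apply the induction hypothesis. The two bijections $D(v)\to D(u)$ differ by a permutation of $D(v)$ that preserves the formal order. Assemble the strands in an invariant cyclic order, which exists by Lemma 4(iii). In both situations we obtain a solution of $L$. ∎

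**End of the proof of Theorem 1.** Only Lemma 3 is still to be proved. The plan is to construct a nonlinear substitute for the winding number of a 2-cycle.

*Proof of Lemma 3. Step 1: preparation.* Put $\varepsilon=1/(32c)$. Let $f:K\to M$ be an $\varepsilon$-map, where $M$ is oriented, triangulated, and without boundary. The $\varepsilon$-maps form an open set. So we may assume that $f$ is simplicial and injective on each simplex of a subdivision $K'$ whose simplices have diameter less than $\varepsilon$.

For a simplex $s$ of $K$ and $0\le\lambda<1/3$, let $O(s,\lambda)$ be the set of points whose barycentric coordinates at all vertices of $s$ exceed $\lambda$. This set contracts linearly to the barycenter of $s$.

For each vertex $y$ of $f(K)$ choose a preimage, and let $g(y)$ be a vertex of $K$ at which this preimage has coordinate at least $1/3$. If $\tau$ is a simplex of $K'$ and $y\in f(\tau)$, then the $g(y)$-coordinate exceeds $1/3-2\varepsilon>1/4$ on the whole of $\tau$. Hence $g:f(K)\to K$ is simplicial, and $gf$ is a simplicial approximation of the identity. We identify chains of $K$ with their subdivisions; then $g_\#f_\#X=X$. Moreover,
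$$g f(\tau)\supset s\quad\Longrightarrow\quad \tau\subset O(s,1/4).\tag{$*$}$$

Denote by $\theta^*$ the cell dual to a simplex $\theta$ of $M$. Let $Z(s,\lambda)\subset K\times M$ be the complex formed by the cells $\tau\times\theta^*$, where $\tau\subset O(s,\lambda)$ is a simplex of $K'$ and $\theta\supset f(\tau)$.

Its projection to the union of these simplices $\tau$ has cells as fibres, so it is a homotopy equivalence. This union contains $O(s,\lambda+\varepsilon)$. Therefore the inclusion $Z(s,\lambda+\varepsilon)\subset Z(s,\lambda)$ is null-homotopic for $\lambda\le1/4$.

The vertices of $Z(s,\lambda)$ are pairs $(x,\Delta)$, where $x$ is a vertex of $K'$ and $\Delta\ni f(x)$ is a tetrahedron. A *horizontal* edge changes $x$ along an edge of $K'$. A *vertical* edge replaces $\Delta$ by an adjacent tetrahedron.

*Step 2: an equation for the winding function.* Put $\Lambda=\mathbb Z[t]/(t^{c+1})$. A *cycle near $s$* is a linear combination of triangles of $K$ containing $s$ whose boundary vanishes on all edges containing $s$. Let $X$ be such a cycle with coefficients in $t\Lambda$.

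Consider functions $h$ from the vertices of $Z(s,\lambda)$ to $1+t\Lambda$ that are constant along horizontal edges. For them the value $h(\tau,\Delta)$ makes sense whenever $\tau\subset O(s,\lambda)$ and $f(\tau)\subset\Delta$. Let $\theta$ be the common triangle of tetrahedra $\Delta$ and $\Delta'$, oriented as a face of $\Delta$. The equation is
$$h(x,\Delta')=r(\theta)\,h(x,\Delta),\qquad\text{where}\qquad r(\theta)=1+\sum_{f(\tau)=\theta}\frac{X(\tau)}{h(\tau,\Delta)} .\tag{$**$}$$
The sum is over oriented triangles of $K'$. We impose $(**)$ for all vertices $x\in O(s,\lambda+2\varepsilon)$ with $f(x)\in\theta$. All triangles $\tau$ in the sum are within $2\varepsilon$ of $x$, so the right side is defined. A function satisfying $(**)$ with $\lambda=1/8$ is called a *winding function* of $X$.

Fix a vertex $P$ of $Z(s,1/4)$. We prove two assertions.

(E) *There is a winding function with $h(P)=1$.*

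(U) *Let $h,h'$ be winding functions of $X,X'$. If $X\equiv X'$ and $h(P)\equiv h'(P)$ modulo $t^n$, where $n\le c+1$, then $h\equiv h'$ modulo $t^n$ on $Z(s,1/4)$.*

For (E), we solve $(**)$ modulo $t^{n+1}$ with $\lambda=4n\varepsilon$ for $n=0,\dots,c$. For $n=0$ take $h=1$. Suppose that $h$ is constructed for some $n<c$.

Let $x\in O(s,\lambda+3\varepsilon)$ and $f(x')=f(x)$. Then $(**)$ holds modulo $t^{n+1}$ at both $x$ and $x'$. So the ratio
$$\rho(x,x')=h(x,\Delta)/h(x',\Delta)$$
is independent of $\Delta\ni f(x)$ modulo $t^{n+1}$.

Define a 1-cochain $\omega$ on $Z(s,\lambda+3\varepsilon)$ with values in $\Lambda/(t^{n+2})$. It vanishes on horizontal edges. On the edge from $(x,\Delta)$ to $(x,\Delta')$ it equals
$$(r(\theta)-1)\,h(x,\Delta)=\sum_{f(\tau)=\theta}\rho(x,x_\tau)X(\tau),$$
where $x_\tau$ is the vertex of $\tau$ over $f(x)$. Since $X$ is divisible by $t$, the right side is well defined modulo $t^{n+2}$. It changes sign when the edge is reversed.

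The cochain $\omega$ is a cocycle. There are three types of 2-cells to check.

- The boundary of a cell $\tau\times\Delta^*$ consists of horizontal edges.
- The two vertical sides of a product of two edges carry equal values, by the left side of the formula.
- Consider a cell $x\times\eta^*$, where $\eta$ is an edge of $M$. Group the triangles $\tau$ according to their edges $\kappa$ lying over $\eta$. The sum around the cell is then $\pm\sum_\kappa\rho(x,x_\kappa)\,\partial X(\kappa)=0$, where $x_\kappa$ is the vertex of $\kappa$ over $f(x)$.

By Step 1, we have $\omega=\delta\tilde h$ on $Z(s,\lambda+4\varepsilon)$ for some function $\tilde h$. Choose $\tilde h$ equal to $h$ at one vertex of each component, using $P$ for its component. Since $\delta h\equiv\omega$ modulo $t^{n+1}$, we get $\tilde h\equiv h$ modulo $t^{n+1}$. So replacing $h$ by $\tilde h$ does not change $\omega$. Thus $\tilde h$ satisfies $(**)$ modulo $t^{n+2}$. This proves (E), because $4c\varepsilon=1/8$.

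For (U), suppose that $h\equiv h'$ modulo $t^j$ on $Z(s,\lambda)$, where $j<n$. By $(**)$, the difference $h-h'$ is locally constant modulo $t^{j+1}$ on $Z(s,\lambda+2\varepsilon)$. By Step 1 it is constant modulo $t^{j+1}$ on $Z(s,\lambda+3\varepsilon)$, and its value at $P$ is zero. Start with $j=1$ and $\lambda=1/8$. At most $c$ steps are needed, and $1/8+3c\varepsilon<1/4$. This proves (U).

If $u\in1+t\Lambda$, then $uh$ is a winding function of $uX$ with the same $r$. We call this operation *scaling*.

*Step 3: a multiplicative cycle.* For an oriented triangle $\sigma\supset s$ of $K$ put
$$\mu(\sigma)=\prod_{g(\theta)=\sigma}r(\theta),$$
where $\theta$ runs over oriented triangles of $f(K)$. By $(*)$, this depends only on $X(\sigma)$ and on the values of $h$ on $Z(\sigma,1/4)$.

Let $e\supset s$ be an edge of $K$, and let $\eta$ be an edge of $f(K)$ with $g(\eta)=e$. By $(*)$ and $(**)$, we have $r(-\theta)=r(\theta)^{-1}$ for $\theta\supset\eta$, and the product of the $r(\theta)$ around $\eta$ is 1. Since $g_\#$ commutes with the boundary, $\mu$ is a cycle near $s$ with coefficients in the multiplicative group $1+t\Lambda$.

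Normalize $h(P)=1$. By (U), the cycle $\mu$ then depends only on $X$. Suppose that $X'\equiv X+t^nY$ modulo $t^{n+1}$, where $1\le n\le c$ and $Y$ is an integer cycle near $s$. By (U) we get $r'\equiv r+t^nf_\#Y$ on the triangles involved in $\mu$. Since $g_\#f_\#Y=Y$, it follows that
$$\mu'(\sigma)\equiv\mu(\sigma)+t^nY(\sigma)\pmod{t^{n+1}}.$$

Consequently, for each integer cycle $z$ near $s$ there is a unique $X$ with $\mu(\sigma)=q^{z(\sigma)}$ for all $\sigma\supset s$. Uniqueness is immediate from the congruence. For existence, start with $X=0$. If $q^z/\mu\equiv1+t^nY$ modulo $t^{n+1}$, then $Y$ is an integer cycle near $s$, and we replace $X$ by $X+t^nY$.

Without the normalization, $z$ determines $X$ and the restriction of $h$ to $Z(s,1/4)$ up to scaling.

*Step 4: potentials.* For each triangle $\sigma$ of $K$ fix an orientation and a vertex $P_\sigma$ of $Z(\sigma,1/4)$. First take $s=\sigma$, $X=t\sigma$, and $h(P_\sigma)=1$. By Step 3 we have $\mu(\sigma)=1+t\,k_\sigma(t)$ for a unique $k_\sigma\in U$.

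Now take arbitrary $s\subset\sigma$, $X$, and $h$, and put $y=X(\sigma)/h(P_\sigma)$. The substitution $t\mapsto y$ turns the preceding winding function into a winding function of $y\sigma$. The restriction of $h/h(P_\sigma)$ to $Z(\sigma,1/8)$ is another one, and both equal 1 at $P_\sigma$. So (U) gives $\mu(\sigma)=1+y\,k_\sigma(y)$. Define elements of $U$ by
$$H(\sigma)=h(P_\sigma)/k_\sigma(y),\qquad H(-\sigma)=\mu(\sigma)H(\sigma).$$
For both orientations of $\sigma$ we then have
$$X(\sigma)=(\mu(\sigma)-1)H(\sigma)\quad\text{in }\Lambda.$$
Scaling multiplies all $H(\sigma)$ by a common factor.

Let $uv$ be an edge of $K$. The darts at the corresponding vertex of $\operatorname{Lk}u$ are the oriented triangles $\sigma=uvw$. Flows on this set are the integer cycles $z$ near $uv$. Assign to $z$ the potential $(H(\sigma))$ of the pair $(X,h)$ with $\mu=q^z$. Let us check that this is a formal order.

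(a) We have $0=\sum X(\sigma)=t\sum[z(\sigma)]H(\sigma)$ in $\Lambda$. So $\sum[z(\sigma)]H(\sigma)=0$ in $R$.

(b) For $z=0$ take $X=0$ and $h=1$.

(c) Modulo $t^2$ we have $X\equiv tz$, and $h$ jumps by $t\,f_\#z(\theta)$ across $\theta$. So, for $h(P)=1$, the coefficients of $t$ in $h(P_\sigma)$, $k_\sigma(y)$, and $\mu(\sigma)$ are additive in $z$.

The darts at the paired vertex of $\operatorname{Lk}v$ are the same triangles with reversed orientations. Since $H(-\sigma)=q^{z(\sigma)}H(\sigma)$, the two formal orders are opposite.

Finally, a flow $z$ on $\operatorname{Lk}u$ is an integer cycle near $u$. Take $(X,h)$ for $s=u$ with $\mu=q^z$. For each edge $uv$, restrict $X$ to the triangles containing $uv$ and restrict $h$ to $Z(uv,1/8)$. This gives a cycle near $uv$ and its winding function, with the same values $\mu(\sigma)$ and $H(\sigma)$. Reversing a dart of $\operatorname{Lk}u$ reverses the orientation of its triangle. Hence $H$ is a global potential of $z$ on $\operatorname{Lk}u$.

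So the formal orders are planar and form a formal solution of $L(K)$. ∎
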